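\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm, enumitem}
\usepackage{hyperref}

\newtheoremstyle{plainsl}{\topsep}{\topsep}{\slshape}{}{\normalfont\bfseries}{.}{ }{}
\swapnumbers
\theoremstyle{plainsl}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\alph*)}}

\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\cK}{\mathcal{K}}

\title{Distance-Biregular Graphs of Large Diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Godsil and Shawe-Taylor~\cite{distanceRegularised} asked whether the known distance-biregular graphs are, in some sense, all there are. Two non-regular families of unbounded diameter are known, the bipartite Johnson and Grassmann graphs. We prove that every other non-regular distance-biregular graph of girth $g$ has diameter less than $g^3$, whatever its valencies. When $g$ is divisible by four the diameter is at most $12g-24$. We apply this to determine which distance-regular graphs with $c_2 \geq 2$ and large diameter are halved graphs of non-regular distance-biregular graphs.
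\end{abstract}

\section{Introduction}

A connected bipartite graph $G=(B,C)$ is distance-biregular if, for any vertices $x$ and $y$, the number of neighbours of $x$ that are closer to $y$ depends only on $d(x,y)$ and on whether $x$ lies in $B$ or in $C$. These graphs were introduced by Delorme~\cite{delorme} and by Godsil and Shawe-Taylor~\cite{distanceRegularised}, and Lato~\cite{lato} characterized them using polynomials in the adjacency matrix. The regular ones are the bipartite distance-regular graphs, for which we refer to Brouwer, Cohen, and Neumaier~\cite{bcn} and Van Dam, Koolen, and Tanaka~\cite{vanDistance}. This paper is about the ones that are not regular.

Godsil and Shawe-Taylor ended their paper by asking whether the classes of examples they had listed exhaust the possibilities in any sense. Fern\'andez, Ihringer, Lato, and Munemasa~\cite{newConstructions} recently returned to this question, and constructed new examples of diameter four and girth four. For larger diameter the list has not changed. A \textit{bipartite Johnson graph} is the inclusion graph of the subsets of sizes $r$ and $r+1$ of a finite set, and a \textit{bipartite Grassmann graph} is the inclusion graph of the subspaces of dimensions $r$ and $r+1$ of a finite vector space. These graphs have girth six and arbitrarily large diameter. The other known non-regular examples of diameter greater than four come from generalized polygons and Moore graphs, and they have diameter at most 12.

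In this paper, we answer the question for all non-regular graphs whose diameter is large compared to their girth. We prove in Theorem~\ref{main} that a non-regular distance-biregular graph with diameter $d$ and girth $g$ is either a bipartite Johnson or Grassmann graph, or satisfies
\[ d < g^3. \]
For example, if the girth is four then $d \leq 24$, and if the girth is six and $d>90$ then the graph belongs to one of the two families. We make no assumption on the valencies, the eigenvalues, or the automorphisms. The statement is false for regular graphs, since the hypercubes and the bipartite dual polar graphs have girth four and unbounded diameter.

Earlier general bounds on the diameter involve the valency. Terwilliger~\cite{terwilliger} bounded the diameter of a bipartite distance-regular graph of valency $k$ by $O(gk)$, and Chen~\cite{chen} recently obtained $O(g \log k)$ when $c_{g/2}>2$. The proof of the Bannai--Ito conjecture by Bang, Dubickas, Koolen, and Moulton~\cite{bannaiIto}, applied to a halved graph, bounds the diameter of a non-regular distance-biregular graph in terms of its two valencies. Classifications are known under further hypotheses on the parameters. Mohar and Shawe-Taylor~\cite{mohar} determined the graphs with a vertex of valency two, and Ray-Chaudhuri and Sprague~\cite{sprague} and Cuypers~\cite{cuypers} dealt with the case $c_2=1<c_3=c_4$. Graphs with girth divisible by four were studied by Suzuki~\cite{suzukiGirth}.

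The main idea is to view the intersection numbers as a sequence of lattice points in the plane. When the valencies differ, this sequence either follows the diagonal or zigzags, and a determinant shows that it can only zigzag if a product of three small-index intersection numbers is as large as the valency. On the other hand, we prove that intersection numbers grow multiplicatively, so a product of this size forces the diameter to be small. If the sequence follows the diagonal and the girth is at least ten, we construct Moore geometries inside the graph and obtain a contradiction. This leaves girth six, where the two families appear.

We do not bound the girth, which is also an open problem for distance-regular graphs. Our theorem shows that this is the only obstacle to a classification of the non-regular distance-biregular graphs of sufficiently large diameter. We conclude the paper with an application to halved graphs.

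\section{Preliminaries}

Throughout, $G=(B,C)$ is a finite distance-biregular graph with diameter $d$ and girth $g=2n$. The vertices in $B$ have valency $k$, the vertices in $C$ have valency $\ell$, and
\[ 2 \leq k < \ell. \]
We write $\Gamma_i(x)$ for the set of vertices at distance $i$ from $x$. For vertices $x$ and $y$, let $T(x,y)$ be the set of neighbours of $x$ that are closer to $y$ than $x$ is, and let $F(x,y)$ be the set of neighbours of $x$ that are farther from $y$. If $z$ lies on a geodesic from $x$ to $y$, then
\begin{equation}\label{nested}
T(x,z) \subseteq T(x,y) \qquad \text{and} \qquad T(z,y) \subseteq F(z,x).
\end{equation}

Vertices in the same part have the same eccentricity, so every vertex has eccentricity at least $d-1$. For $0 \leq i \leq d-1$ and $d(x,y)=i$, we may therefore define
\[ \abs{T(x,y)} = \begin{cases} u_i & x \in B, \\ w_i & x \in C. \end{cases} \]
These are the usual intersection numbers $c_i$, sorted by the vertex whose neighbours are counted. By~\eqref{nested} both sequences are nondecreasing. For $i \leq d-2$ we have $u_i<k$ and $w_i<\ell$, so a geodesic of length at most $d-2$ can be extended at either end.

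For each part there are polynomials $p_i$ such that, for every vertex $x$ in that part, $p_i(A)\mathbf{e}_x$ is the characteristic vector of $\Gamma_i(x)$; see~\cite{lato}. The $(x,y)$-entry of a polynomial in the adjacency matrix $A$ depends only on $d(x,y)$ and the part containing $x$. Hence, for fixed $i$ and $j$, the same is true of $\abs{\Gamma_i(x) \cap \Gamma_j(y)}$.

Suppose $d(x,z)=i$ with $1 \leq i \leq d-2$. Let $R(x,z)$ be the bipartite graph with parts $F(x,z)$ and $F(z,x)$ in which $x'$ is joined to $z'$ when $d(x',z')=i$. The neighbourhood of $x'$ in this graph is $T(z,x') \setminus T(z,x)$, which has size $u_{i+1}-u_i$ if $z \in B$ and $w_{i+1}-w_i$ if $z \in C$.

The two sequences of intersection numbers are tied together by relations of Delorme~\cite{delorme} and Godsil and Shawe-Taylor~\cite{distanceRegularised}. We restate them in terms of the lattice points
\[ P_i = (u_i,w_i) \qquad \text{and} \qquad Q = (k,\ell). \]

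\begin{lem}\label{zigzag}
Let $1 \leq i \leq d-2$. Then $P_{i+1}-P_i$ is a nonnegative multiple of $Q-P_i$ if $i$ is odd, and a nonnegative multiple of $P_i$ if $i$ is even.
\end{lem}

\begin{proof}
If $i$ is odd, take $x \in B$ and $z \in C$ at distance $i$. Counting the edges of $R(x,z)$ gives
\[ (k-u_i)(w_{i+1}-w_i) = (\ell-w_i)(u_{i+1}-u_i). \]
If $i$ is even, take $x \in B$ and $z \in C$ at distance $i+1$. Counting the pairs in $T(x,z) \times T(z,x)$ at distance $i-1$ gives $u_{i+1}w_i = w_{i+1}u_i$.
\end{proof}

We call $i$ a \textit{jump} if $1 \leq i \leq d-2$ and $P_{i+1} \neq P_i$. By Lemma~\ref{zigzag}, both coordinates increase at a jump. Thus $R(x,z)$ has no edges if $d(x,z)$ is not a jump, and otherwise it is semiregular with positive valencies. In the second case, counting edges shows that if $S \subseteq F(x,z)$ has neighbourhood $S'$ in $R(x,z)$, then
\begin{equation}\label{hall}
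\frac{\abs{S'}}{\abs{F(z,x)}} \geq \frac{\abs{S}}{\abs{F(x,z)}}.
\end{equation}

Since the girth is $2n$, every non-backtracking walk of length at most $n$ is a geodesic, and vertices at distance less than $n$ are joined by a unique geodesic. Therefore $P_1 = \cdots = P_{n-1} = (1,1)$, and if $n \leq d-1$ then $n-1$ is the least jump.

\section{Jumps}

We begin by showing that the intersection numbers at an even jump are small when the diameter is large. The inequality in the proof is the biregular version of an inequality of Koolen~\cite{koolen}.

\begin{lem}\label{additive}
If $i$ is an even jump and $r$ is a positive integer with $ri \leq d-1$, then $u_i \leq k/r$ and $w_i \leq \ell/r$.
\end{lem}

\begin{proof}
Suppose $i+j \leq d-1$. Choose a geodesic from $x$ to $y$ through a vertex $z \in B$, with $d(x,z)=i$ and $d(z,y)=j$. Then $x \in B$, so the two parts of $R(x,z)$ have the same size. If $x'$ is joined in $R(x,z)$ to a vertex of $T(z,y)$, then $d(x',y) \leq i+j-1$, and so $x' \in T(x,y) \setminus T(x,z)$. By~\eqref{hall} we get $u_{i+j}-u_i \geq u_j$. It follows that $ru_i \leq u_{ri} \leq k$. The argument for $w_i$ is the same.
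\end{proof}

Next we show that, in the first half of the graph, the jumps are closed under addition.

\begin{lem}\label{sum}
If $i$ and $j$ are jumps and $2(i+j) \leq d-1$, then $i+j$ is a jump.
\end{lem}

\begin{proof}
Applying~\eqref{nested} at the midpoint of a geodesic of length $2(i+j)$ gives $u_{i+j} \leq k/2$ and $w_{i+j} \leq \ell/2$.

Now choose a geodesic from $x$ to $y$ through $z$, with $d(x,z)=i$ and $d(z,y)=j$. The set $F(x,y)$ contains at least half of the neighbours of $x$, and hence at least half of $F(x,z)$. By~\eqref{hall}, at least half of the vertices in $F(z,x)$ are within distance $i$ of a vertex in $F(x,y)$. So are all the vertices in $T(z,x)$. Thus more than half of the neighbours of $z$ are within distance $i$ of $F(x,y)$. Similarly, more than half are within distance $j$ of $F(y,x)$. Some neighbour of $z$ has both properties, so there are $x' \in F(x,y)$ and $y' \in F(y,x)$ with $d(x',y') \leq i+j$. This is an edge of $R(x,y)$.
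\end{proof}

By Lemma~\ref{zigzag}, the sequence $P_1,P_2,\ldots$ moves towards $Q$ at odd jumps and away from the origin at even jumps. If we had $k=\ell$ these directions would agree. Since they do not, we get the following inequality.

\begin{lem}\label{determinant}
Let $h$ be the least odd jump, let $e$ be the least even jump greater than $h$, and let $b$ be the least odd jump greater than $e$. If all three exist, then
\[ w_h w_b (w_{b+1}-w_b) > \ell-w_b. \]
\end{lem}

\begin{proof}
There are only even jumps before $h$, so $P_h=(a,a)$ with $a=w_h$. Let
\[ V = (v_1,v_2) = P_{h+1}-P_h. \]
This is a positive multiple of $(k-a,\ell-a)$, and so $0<v_2-v_1<w_e$. The points $P_h$, $P_e$, and $Q$ lie on a line with direction $V$, which gives
\[ \det(V,Q) = \det(V,P_e) = \det(V,P_h) = -a(v_2-v_1). \]
We also have $P_b = \sigma P_e$ for some $\sigma>1$, and
\[ P_{b+1}-P_b = \lambda(Q-\sigma P_e), \qquad \lambda = \frac{w_{b+1}-w_b}{\ell-w_b}>0. \]
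Therefore
\[ \det(V,P_{b+1}-P_b) = \lambda a(\sigma-1)(v_2-v_1). \]
The left side is an integer and the right side is positive. Hence
\[ 1 \leq \lambda a (\sigma-1)(v_2-v_1) < \lambda a \sigma w_e = \lambda a w_b. \qedhere \]
\end{proof}

\section{Growth of the Intersection Numbers}

To use Lemma~\ref{determinant}, we need an upper bound on products of intersection numbers. We obtain one from a second moment calculation. Variance estimates of a different form are behind the logarithmic bounds of Chen~\cite{chen}. Our starting point is the standard observation that the sets $T(z,y)$ form a $2$-design.

\begin{lem}\label{design}
Fix a vertex $z$ and an integer $j \geq 0$. The number of $y \in \Gamma_j(z)$ with $s \in T(z,y)$ is the same for all neighbours $s$ of $z$. The number with $s,s' \in T(z,y)$ is the same for all pairs of distinct neighbours $s,s'$.
\end{lem}

\begin{proof}
The first number is $\abs{\Gamma_j(z) \cap \Gamma_{j-1}(s)}$, which does not depend on $s$. Let $t_j$ be the second number, and let $f_j$ be the number of $y \in \Gamma_j(z)$ with $s,s' \in F(z,y)$. By inclusion-exclusion, $f_j-t_j$ does not depend on $s,s'$. Since $d(s,s')=2$, neither does
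\[ t_{j+1}+f_{j-1} = \abs{\Gamma_j(s) \cap \Gamma_j(s')} \qquad (j \geq 1). \]
As $t_0=t_1=0$, the result follows by induction.
\end{proof}

\begin{prop}\label{growth}
Let $i$ be a jump, let $j \geq 1$ with $i+j \leq d-1$, and let $\rho<1/2$. If $u_{i+j} \leq \rho k$ and $w_{i+j} \leq \rho \ell$, then
\begin{equation}\label{growthOne}
(w_{i+1}-w_i)\,w_j \leq \frac{\rho(1-\rho)}{(1-2\rho)^2}\,(\ell-w_j).
\end{equation}
If in addition $i$ is even, then
\begin{equation}\label{growthTwo}
(w_{i+1}-w_i)\,w_j \leq \frac{w_{i+j}}{(1-2\rho)^2}.
\end{equation}
\end{prop}

\begin{proof}
We will twice use the following remark. Suppose
\begin{equation}\label{average}
\gamma = (1-\theta)\alpha + \theta(1-\beta),
\end{equation}
where $0 \leq \theta<1$ and $\gamma \leq 1/2$. If $\theta=0$ or $\beta \leq 1/2$, then $\alpha \leq \gamma$. All random choices below are uniform.

Let $S \in \{B,C\}$, let $0 \leq h \leq i$, and let $0 \leq r \leq j$. Choose $z \in S$, and then independently choose $y \in \Gamma_r(z)$ and an edge $xx'$ with $x \in \Gamma_h(z)$ and $x' \in \Gamma_{h+1}(z)$. Let $E$ be the event that $d(x',y)<d(x,y)$, and let $\pi^S(h,r)$ be its probability. We first bound this probability.

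Choose $z,y,x$ as above, and let $\gamma$ be the probability that a random neighbour of $x$ lies in $T(x,y)$. Since $d(x,y) \leq i+j$, we have $\gamma \leq u_{i+j}/k$ if $x \in B$ and $\gamma \leq w_{i+j}/\ell$ if $x \in C$. If $\theta$ is the proportion of the neighbours of $x$ that lie in $T(x,z)$, then
\[ \gamma = (1-\theta)\,\pi^S(h,r) + \theta\left(1-\pi^S(h-1,r)\right), \]
where the last term is absent for $h=0$. By induction on $h$ and the remark, $\pi^S(h,r) \leq \gamma$. Therefore
\begin{equation}\label{piBound}
\pi^S(i,r) \leq \rho, \qquad \text{and} \qquad \pi^C(i,j) \leq \frac{w_{i+j}}{\ell} \quad \text{if $i$ is even}.
\end{equation}

From now on let $h=i$. After choosing $z,y,x,x'$, choose a vertex $s$ in $T(z,x') \setminus T(z,x)$, which is possible since $i$ is a jump. This gives the uniform distribution on the set $\Omega^S_r$ of tuples $(z,s,x,x',y)$ such that $z \in S$, $s \sim z$, $x' \sim x$, and
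\[ d(z,x)=d(s,x')=i, \qquad d(z,x')=d(s,x)=i+1, \qquad d(z,y)=r. \]
Let $D$ be the event that $s \in T(z,y)$, and let $\alpha^S_r$ be the probability of $E$ given that $D$ fails. Write $S'$ for the other part of $G$. For $r \geq 1$, the map
\[ (z,s,x,x',y) \mapsto (s,z,x',x,y) \]
is a bijection from the tuples in $\Omega^S_r$ where $D$ holds to the tuples in $\Omega^{S'}_{r-1}$ where $D$ fails, and it exchanges $E$ with its complement. So $\Pr(E \mid D) = 1-\alpha^{S'}_{r-1}$, and
\[ \pi^S(i,r) = \left(1-\Pr(D)\right)\alpha^S_r + \Pr(D)\left(1-\alpha^{S'}_{r-1}\right). \]
By Lemma~\ref{design}, $\Pr(D)$ is $u_r/k$ or $w_r/\ell$, so it is less than one and vanishes for $r=0$. This equation has the form~\eqref{average}, and induction on $r$ gives $\alpha^S_r \leq \rho$ for both choices of $S$. In particular, in $\Omega^C_j$ we have $\Pr(E \mid D) \geq 1-\rho$.

We now work in $\Omega^C_j$. Let $\delta = w_{i+1}-w_i$, let $p=\Pr(E)=\pi^C(i,j)$, and let
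\[ Z = \abs{\left(T(z,x') \setminus T(z,x)\right) \cap T(z,y)}. \]
For fixed $z,x,x'$, this is a sum of $\delta$ indicator variables. By Lemma~\ref{design}, each has mean $w_j/\ell$, and the product of any two has mean $\frac{w_j(w_j-1)}{\ell(\ell-1)} \leq (w_j/\ell)^2$. Thus $Z$ has mean $\mu = \delta w_j/\ell$ and variance at most $\mu(1-w_j/\ell)$. The mean of $Z\mathbf{1}_E$ is $\delta \Pr(D \cap E) = \mu\Pr(E \mid D)$, and so
\[ \operatorname{Cov}(Z,\mathbf{1}_E) = \mu\left(\Pr(E \mid D)-p\right) \geq \mu(1-2\rho). \]
By Cauchy-Schwarz, $\mu^2(1-2\rho)^2 \leq \mu(1-w_j/\ell)\,p(1-p)$, which is to say
\[ \delta w_j \leq \frac{p(1-p)}{(1-2\rho)^2}\,(\ell-w_j). \]
Both inequalities now follow from~\eqref{piBound}.
\end{proof}

Comparing this with Lemma~\ref{determinant}, we can bound the diameter whenever the sequence $P_1,P_2,\ldots$ leaves the diagonal at its first opportunity.

\begin{thm}\label{linear}
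If $n$ is even, then $d \leq 12g-24$. If $n$ is odd and $n$ is a jump, then $d \leq 15g$.
\end{thm}

\begin{proof}
Suppose first that $n$ is even and $d-1 \geq 24(n-1)$. By Lemma~\ref{sum}, the multiples of $n-1$ up to $6(n-1)$ are jumps. Hence the jumps $h,e,b$ of Lemma~\ref{determinant} exist, with
\[ h=n-1, \qquad e \leq 2(n-1), \qquad b \leq 3(n-1). \]
Since $w_h=1$, we have $(w_{b+1}-w_b)w_b>\ell-w_b$. On the other hand, Lemma~\ref{additive} applied to the even jump $6(n-1)$ gives $u_{2b} \leq k/4$ and $w_{2b} \leq \ell/4$. Then~\eqref{growthOne} with $i=j=b$ and $\rho=1/4$ says that
\[ (w_{b+1}-w_b)w_b \leq \tfrac{3}{4}(\ell-w_b), \]
which is a contradiction.

Now suppose that $n$ is an odd jump and $d-1 \geq 30n$. Both $n-1$ and $n$ are jumps, so by Lemma~\ref{sum} every sum of copies of these numbers that is at most $15n$ is a jump. Hence $h,e,b$ exist, with
\[ h=n, \qquad e \leq 2n-2, \qquad b \leq 2n-1. \]
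Let $a=w_n \geq 2$ and $j=b+n-1$. The numbers $3n-1$ and $5n-1$ are even jumps, so Lemma~\ref{additive} gives
\[ u_j \leq k/10, \qquad w_j \leq \ell/10, \qquad u_{b+j} \leq k/6, \qquad w_{b+j} \leq \ell/6. \]
Applying~\eqref{growthTwo} to the jump $n-1$ with $\rho=1/10$, we get
\[ aw_b \leq 2(a-1)w_b \leq \tfrac{25}{8}w_j. \]
Applying~\eqref{growthOne} to the jump $b$ with $\rho=1/6$, we get
\[ (w_{b+1}-w_b)w_j \leq \tfrac{5}{16}(\ell-w_j) \leq \tfrac{5}{16}(\ell-w_b). \]
Thus $aw_b(w_{b+1}-w_b) \leq \frac{125}{128}(\ell-w_b)$, which contradicts Lemma~\ref{determinant}.
\end{proof}

\section{Moore Geometries}

It remains to consider the case where $n$ is odd and is not a jump. We will find a subgraph of $G$ to which the next theorem applies. It is due to Bannai and Ito~\cite{bannaiMoore} and Damerell~\cite{damerell} when $a=2$, and to Fuglister~\cite{fuglister}, Damerell and Georgiacodis~\cite{georgiacodis}, and Damerell~\cite{damerellTwo} when $a \geq 3$. An account is given in Section~6.8 of~\cite{bcn}.

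\begin{thm}\label{moore}
Let $H$ be a finite bipartite graph whose vertices are points of valency $\ell \geq 3$ and lines of valency $a \geq 2$. If $H$ has girth at least $4m+2$ and any two points are at distance at most $2m$, then $m \leq 2$.
\end{thm}

Such a graph is the incidence graph of a \textit{Moore geometry}. Suzuki~\cite{suzukiClosed} and Hiraki~\cite{hiraki} used coincidences between intersection numbers to construct closed subgraphs, and the induction in Lemma~\ref{retrace} below is in the spirit of Hiraki's retracing argument. We have only one coincidence to work with, so the induction can fail along some paths. We will show that it succeeds along most of them, and that this is enough.

In this section we assume that $n=2m+1$ with $m \geq 2$, that $n \leq d-2$, and that $n$ is not a jump. Thus
\[ P_n=P_{n+1}=(a,a), \qquad 2 \leq a<k. \]
We set
\[ \nu = \ell^m(a-1)^m \qquad \text{and} \qquad \eta = \frac{m^2(a+1)}{\ell}, \]
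and in Lemmas~\ref{adjacent} to~\ref{geometry} we also assume that $\eta<1/10$.

We call the vertices in $C$ \textit{points} and the vertices in $B$ \textit{lines}, and we identify a line with its set of $k$ neighbours. Since $u_n=u_{n+1}$, it follows from~\eqref{nested} that
\begin{equation}\label{rigid}
T(L,y)=T(L,M)
\end{equation}
whenever $L$ and $M$ are lines at distance $n+1$ and $y \in T(M,L)$.

A \textit{frame} is an ordered pair of points at distance $2m$. The frames $(x,z)$ and $(x',z)$ are \textit{adjacent} if $x,x' \in T(L,z)$ for some line $L$ at distance $n$ from $z$. A \textit{class} is an equivalence class of frames under the relation generated by adjacency and by the reversal $(x,z) \mapsto (z,x)$.

A \textit{path around $x$} is a path $y_0,L_1,y_1,\ldots,L_m,y_m$ whose points are at distance $2m$ from the point $x$ and whose lines are at distance $n$ from $x$. Note that consecutive frames $(y_{t-1},x)$ and $(y_t,x)$ are adjacent. For a frame $(x,z)$, let $Y(x,z)$ be the set of endpoints of the paths around $x$ that start at $z$. Different paths have different endpoints, so
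\[ \abs{Y(x,z)} = (\ell-1)(\ell-2)^{m-1}(a-1)^m, \]
which lies between $(1-\eta)\nu$ and $\nu$. We measure the distance between two sets of this size by the metric $\partial(Y,Y') = \abs{Y \setminus Y'}/\nu$.

\begin{lem}\label{adjacent}
If $(x,z)$ and $(x',z)$ are adjacent frames, then
\[ \partial\left(Y(x,z),Y(x',z)\right) \leq \eta/m. \]
\end{lem}

\begin{proof}
Let $x,x' \in T(L,z)$ with $d(L,z)=n$. Consider the paths of length $2m$ from $z$ whose points are at distance $n$ from $L$ and whose lines are at distance $n+1$ from $L$. There are at least
\[ (\ell-a-1)^m(a-1)^m \geq (1-\eta/m)\nu \]
of them. By~\eqref{rigid}, we have $T(L,v)=T(L,z)$ for every vertex $v$ on such a path. Hence it is a path around both $x$ and $x'$.
\end{proof}

\begin{lem}\label{retrace}
Let $(x,z)$ be a frame, and let $L_0$ be a line through $z$ at distance $n$ from $x$. Then all but at most $\eta\nu$ of the points $y \in Y(x,z)$ satisfy
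\[ y \in Y(z,x), \qquad d(y,L_0)=n, \qquad T(L_0,y)=T(L_0,x). \]
In particular, $\partial\left(Y(x,z),Y(z,x)\right) \leq \eta$.
\end{lem}

\begin{proof}
Given $y \in Y(x,z)$, let $z=y_0,L_1,y_1,\ldots,L_m,y_m=y$ be its path around $x$, and let $x=x_0,M_1,x_1,\ldots,M_m,x_m=y$ be the geodesic from $x$ to $y$. Since $M_m \neq L_m$, together these form a non-backtracking walk from $x$ to $z$. Therefore
\begin{equation}\label{corner}
d(x_i,y_{m-i})=2m \quad \text{and} \quad d(M_i,y_{m-i})=n \qquad (1 \leq i \leq m).
\end{equation}
Say that $y$ is \textit{$i$-good} if $d(M_h,L_t)=n+1$ whenever $1 \leq h \leq i$ and $0 \leq t \leq m-h$. We claim that if $y$ is $i$-good, then $T(L_0,x_i)=T(L_0,x)$ and
\[ d(x_i,y_t)=2m \quad \text{and} \quad d(x_i,L_t)=n \qquad (0 \leq t \leq m-i). \]

This is clear for $i=0$. Let $i \geq 1$ and $0 \leq t \leq m-i$. By induction $d(x_{i-1},y_t)=2m$, and since $d(M_i,L_t)=n+1$ we have $d(M_i,y_t)=n$. For $t \geq 1$, it follows from~\eqref{rigid} that
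\[ T(M_i,y_{t-1}) = T(M_i,L_t) = T(M_i,y_t). \]
So $T(M_i,y_t)$ does not depend on $t$, and by~\eqref{corner} it contains $x_i$. Hence $d(x_i,y_t)=2m$, and then $d(x_i,L_t)=n$. Using~\eqref{rigid} once more gives $T(L_0,x_i)=T(L_0,M_i)=T(L_0,x_{i-1})$, which proves the claim.

If $y$ is $m$-good, then the case $t=0$ shows that $x_0,M_1,\ldots,x_m$ is a path around $z$, and so $y$ has all three of the required properties. We now count the points $y$ that are $(i-1)$-good but not $i$-good. By~\eqref{corner} and the uniqueness of geodesics, $y$ is determined by the two paths
\[ y_0,L_1,\ldots,y_{m-i} \qquad \text{and} \qquad x_0,M_1,\ldots,x_i. \]
There are at most $\ell^{m-i}(a-1)^{m-i}$ choices for the first, and we build the second one step at a time. There are at most $\ell$ choices for each $M_h$ with $h<i$. Since $y$ is not $i$-good, $M_i$ lies in one of the sets $T(x_{i-1},L_t)$ with $0 \leq t \leq m-i$, so there are at most $(m-i+1)a$ choices for $M_i$. For each $h \leq i$, the previous paragraph and~\eqref{corner} show that $d(M_h,y_{m-i})=n$ and $x_{h-1},x_h \in T(M_h,y_{m-i})$, which leaves $a-1$ choices for $x_h$. The count is therefore at most $(m-i+1)a\nu/\ell$. Summing over $i$, the number of points that are not $m$-good is at most
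\[ \frac{m(m+1)a}{2\ell}\,\nu \leq \eta\nu. \qedhere \]
\end{proof}

Thus $Y(x,z)$ changes only slightly in one step through a class. The next result says that these changes do not accumulate.

\begin{lem}\label{close}
If $(x,z)$ and $(x',z')$ lie in the same class, then
\[ \partial\left(Y(x,z),Y(x',z')\right) \leq 6\eta. \]
\end{lem}

\begin{proof}
By Lemmas~\ref{adjacent} and~\ref{retrace}, one adjacency or reversal changes this distance by at most $\eta$. So it suffices to show that if the distance is at most $7\eta$, then it is at most $6\eta$.

In that case $\partial\left(Y(z,x),Y(z',x')\right) \leq 9\eta<1-\eta$, so these two sets have a common point $y$. The frames $(x,z)$ and $(y,z)$ are joined by a sequence of $m$ adjacencies, so $\partial\left(Y(x,z),Y(y,z)\right) \leq \eta$. The same holds for $(x',z')$ and $(y,z')$. Then $\partial\left(Y(y,z),Y(y,z')\right) \leq 9\eta$, so these two sets also have a common point $v$. The frames $(z,y)$ and $(v,y)$ are joined by $m$ adjacencies, as are $(z',y)$ and $(v,y)$. Hence consecutive sets in the sequence
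\[ Y(x,z),\ Y(y,z),\ Y(z,y),\ Y(v,y),\ Y(z',y),\ Y(y,z'),\ Y(x',z') \]
are at distance at most $\eta$.
\end{proof}

We can now pass from these approximate statements to an exact one.

\begin{lem}\label{geometry}
Let $\cK$ be a class, and let $X$ be the set of points that occur in its frames. Then the following hold.
\begin{enumerate}
\item If $(v,x) \in \cK$, then every point on the geodesic from $v$ to $x$ lies in $X$.
\item Every line that meets $X$ contains exactly $a$ points of $X$.
\item Any two points of $X$ are at distance at most $2m$, and if they are at distance $2m$ then they form a frame in $\cK$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $(v,x) \in \cK$, with geodesic $v,L,v_1,\ldots,x$. Choose $M \in F(x,v)$ and a point $x' \neq x$ in $T(M,v)$, so that $(x',v) \in \cK$. The path $L,v_1,\ldots,x,M,x'$ has length $n$, so $d(L,x')=n$ and $v,v_1 \in T(L,x')$. Hence $(v_1,x') \in \cK$, and the geodesic of this frame passes through $x$. Repeating the argument proves (a). By using either $x$ or $x'$, we also see that for every line through $v$, some point at distance $n$ from that line forms a frame in $\cK$ with $v$.

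To prove (b), it is therefore enough to show that if $(x,v) \in \cK$ and $L$ is a line through $v$ with $d(x,L)=n$, then
\begin{equation}\label{trace}
L \cap X = T(L,x).
\end{equation}
We have $T(L,x) \subseteq X$ by the definition of adjacency. Conversely, let $v' \in L \cap X$ and choose $(x',v') \in \cK$. By Lemma~\ref{close}, the sets $Y(x,v)$ and $Y(x',v')$ have at least $(1-7\eta)\nu>\eta\nu$ common points. By Lemma~\ref{retrace}, one of these points $y$ satisfies $d(y,L)=n$ and $T(L,y)=T(L,x)$. Since $d(y,v')=2m$, we have $v' \in T(L,y)$, which proves~\eqref{trace}.

For (c), fix $v \in X$. Let $U$ be the set of points $x$ with $(x,v) \in \cK$, and let $W$ be the set of points in $X \setminus U$ at distance at least $2m$ from $v$. We must show that $W$ is empty, so suppose $v' \in W$. At least $\ell-1$ of the lines through $v'$ are at distance at least $n$ from $v$. Let $M$ be one of them. If $M$ contained a point of $U$, then $d(M,v)=n$, and~\eqref{trace} would give $M \cap X = T(M,v) \subseteq U$. This is false as $v' \notin U$, and so $M \cap X \subseteq W$.

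By (b), there are at most $\nu$ paths of length $2m$ from $v'$ with all their points in $X$. The previous paragraph applies to every point of $W$, so at least
\[ (\ell-1)(\ell-2)^{m-1}(a-1)^m \geq (1-\eta)\nu \]
of these paths end in $W$, and at most $\eta\nu$ end in $U$. Choose frames $(x',v')$ and $(v,x)$ in $\cK$. The paths defining $Y(x',v')$ have all their points in $X$, and $Y(v,x) \subseteq U$. Thus these two sets have at most $\eta\nu$ common points, which contradicts Lemma~\ref{close}.
\end{proof}

\begin{thm}\label{diagonal}
Suppose that $n=2m+1$ with $m \geq 2$, that $n \leq d-2$, and that $n$ is not a jump. Then $\ell \leq 10m^2(a+1)$, where $a=u_n$.
\end{thm}

\begin{proof}
Suppose otherwise, so that $\eta<1/10$. Let $\cK$ be a class with point set $X$, and let $H$ be a component of the subgraph of $G$ induced by $X$ and the lines that meet $X$. The points of $H$ have valency $\ell$, and by Lemma~\ref{geometry}(b) the lines have valency $a$. If two points were at distance $2m+2$ in $H$, then one would lie on a line at distance $n$ in $G$ from the other. By Lemma~\ref{geometry}(c) they would form a frame in $\cK$, and by Lemma~\ref{geometry}(a) they would be at distance $2m$ in $H$. So any two points of $H$ are at distance at most $2m$, and Theorem~\ref{moore} gives $m=2$.

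Fix $v \in X$, and let $L_1,\ldots,L_{\ell}$ be the lines through $v$. Since $a<k$, there is a point $y \in L_{\ell} \setminus X$. For $1 \leq i \leq \ell-1$, choose a point $x_i \neq v$ in $L_i \cap X$. As $m=2$, the pair $(y,x_i)$ is a frame. Let $\cK_i$ be its class, with point set $X_i$. By Lemma~\ref{geometry}, the set $X_i$ contains $v$, and hence also a point $z_i \neq v$ of $L_1$. Since $\ell-1>k-1$, there are $i \neq j$ with $z_i=z_j$. By Lemma~\ref{geometry}(c), the frame $(y,z_i)$ lies in both $\cK_i$ and $\cK_j$, so these classes are equal. For the same reason, the frame $(x_i,x_j)$ now lies in both $\cK_i$ and $\cK$. But then $y \in X$, a contradiction.
\end{proof}

\section{Classification and Halved Graphs}

The halved graphs $H_B$ and $H_C$ are the graphs on $B$ and $C$ in which two vertices are adjacent when they are at distance two in $G$. They are distance-regular~\cite{delorme, mohar}. To finish the case of girth six, we use a characterization that goes back to Ray-Chaudhuri and Sprague~\cite{sprague} and Cuypers~\cite{cuypers}. The form given here is the case $\phi_1=\tau_2 \geq 2$ of Theorem~6 in Lv and Koolen~\cite{lv}. A \textit{Delsarte clique} in a distance-regular graph with valency $\kappa$ and least eigenvalue $\theta$ is a clique of size $1-\kappa/\theta$, and no clique is larger.

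\begin{thm}\label{pasch}
Let $H$ be a distance-regular graph of diameter at least three, and let $\mathcal{C}$ be a set of Delsarte cliques such that each edge lies in exactly one of them. Suppose there is an integer $a \geq 2$ with the following two properties.
\begin{enumerate}
\item A vertex at distance one from a clique in $\mathcal{C}$ has exactly $a$ neighbours in that clique.
\item If $x$ and $y$ are at distance two, then exactly $a$ of the cliques in $\mathcal{C}$ through $x$ are at distance one from $y$.
\end{enumerate}
Then $H$ is a Johnson graph or a Grassmann graph.
\end{thm}

We can now prove our main result.

\begin{thm}\label{main}
Let $G$ be a distance-biregular graph with valencies $2 \leq k<\ell$, diameter $d$, and girth $g$. If $G$ is not a bipartite Johnson or Grassmann graph, then
\[ d \leq \begin{cases} 12g-24 & \text{if $g$ is divisible by four,} \\ 90 & \text{if $g=6$,} \\ 60m^3 & \text{if $g=4m+2$ with $m \geq 2$.} \end{cases} \]
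In particular, $d<g^3$.
\end{thm}

\begin{proof}
The first case is part of Theorem~\ref{linear}.

Suppose that $g=4m+2$ with $m \geq 2$, and that $d>60m^3$. Then $d>15g$, so by Theorem~\ref{linear} the number $n=2m+1$ is not a jump. Let $a=u_n \geq 2$. By Lemma~\ref{sum} we know that $4m$ is a jump, and Lemma~\ref{additive} with $r=15m^2$ gives
\[ \ell>k \geq 15m^2u_{4m} \geq 15m^2a \geq 10m^2(a+1). \]
This contradicts Theorem~\ref{diagonal}.

Finally, suppose that $g=6$ and $d>90$. By Theorem~\ref{linear} the number $3$ is not a jump, so $P_3=P_4=(a,a)$ with $a \geq 2$. If $N$ is the biadjacency matrix from $B$ to $C$, then
\[ NN^T = kI + A(H_B). \]
This matrix is singular because $\abs{B}>\abs{C}$, so $H_B$ has least eigenvalue $-k$. Its valency is $k(\ell-1)$. Hence the neighbourhoods of the vertices in $C$ form a set $\mathcal{C}$ of Delsarte cliques, and each edge of $H_B$ lies in exactly one of them. Conditions (a) and (b) of Theorem~\ref{pasch} say that $w_3=a$ and $u_4=a$, so $H_B$ is a Johnson or Grassmann graph.

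Say the vertices of $H_B$ are the subsets of size $r$ or the subspaces of dimension $r$. A maximal clique consists either of the vertices containing a given object of rank $r-1$, or of the vertices contained in a given object of rank $r+1$. Two cliques of different kinds with a common vertex have a common edge. Since $H_B$ is connected, the cliques in $\mathcal{C}$ are therefore all of one kind. Each edge lies in exactly one clique of that kind, so they all belong to $\mathcal{C}$. Thus $G$ is a bipartite Johnson or Grassmann graph.
\end{proof}

Lato~\cite{lato} studied when a bipartite graph with distance-regular halved graphs is distance-biregular. Theorem~\ref{main} lets us say which distance-regular graphs can occur as the halves, using only their own intersection numbers.

\begin{cor}\label{halved}
Let $H$ be a distance-regular graph of diameter $D$. Suppose that $c_2 \geq 2$ and $D>45$, or that $c_h \geq 2$ and $D \geq 32h^3$ for some $h$. If $H$ is a halved graph of a non-regular distance-biregular graph, then $H$ is a Johnson graph or a Grassmann graph.
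\end{cor}

\begin{proof}
Let $H$ be a halved graph of $G$, so that $d \geq 2D$. If $g>4h$, then vertices at distance $2h$ in $G$ are joined by a unique geodesic, and so $H$ has $c_h=1$. Thus in the first case we have $g \leq 8$ and $d>90$, and in the second we have $d \geq (4h)^3 \geq g^3$. In either case, Theorem~\ref{main} shows that $G$ is a bipartite Johnson or Grassmann graph.
\end{proof}

We have not tried to optimize the constants in Theorem~\ref{main}, and we do not expect them to be sharp. In particular, every known non-regular distance-biregular graph of girth four has diameter at most four~\cite{newConstructions}, and the even diameters from 6 to 24 remain open.

\begin{thebibliography}{99}

\bibitem{bannaiIto} S. Bang, A. Dubickas, J. H. Koolen, and V. Moulton. There are only finitely many distance-regular graphs of fixed valency greater than two. \textit{Adv. Math.} 269 (2015), 1--55.

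\bibitem{bannaiMoore} E. Bannai and T. Ito. On finite Moore graphs. \textit{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 20 (1973), 191--208.

\bibitem{bcn} A. E. Brouwer, A. M. Cohen, and A. Neumaier. \textit{Distance-Regular Graphs}. Springer, Berlin, 1989.

\bibitem{chen} K. Chen. Diameter bounds and finiteness of graphs from local intersection data. arXiv:2610.36620, 2026.

\bibitem{cuypers} H. Cuypers. The dual of Pasch's axiom. \textit{European J. Combin.} 13 (1992), 15--31.

\bibitem{vanDistance} E. R. van Dam, J. H. Koolen, and H. Tanaka. Distance-regular graphs. \textit{Electron. J. Combin.} (2016), Dynamic Survey DS22.

\bibitem{damerell} R. M. Damerell. On Moore graphs. \textit{Proc. Cambridge Philos. Soc.} 74 (1973), 227--236.

\bibitem{damerellTwo} R. M. Damerell. On Moore geometries, II. \textit{Math. Proc. Cambridge Philos. Soc.} 90 (1981), 33--40.

\bibitem{georgiacodis} R. M. Damerell and M. A. Georgiacodis. On Moore geometries, I. \textit{J. London Math. Soc. (2)} 23 (1981), 1--9.

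\bibitem{delorme} C. Delorme. Distance biregular bipartite graphs. \textit{European J. Combin.} 15 (1994), 223--238.

\bibitem{newConstructions} B. Fern\'andez, F. Ihringer, S. Lato, and A. Munemasa. New constructions of distance-biregular graphs. arXiv:2504.21488, 2025.

\bibitem{fuglister} F. J. Fuglister. On finite Moore geometries. \textit{J. Combin. Theory Ser. A} 23 (1977), 187--197.

\bibitem{distanceRegularised} C. D. Godsil and J. Shawe-Taylor. Distance-regularised graphs are distance-regular or distance-biregular. \textit{J. Combin. Theory Ser. B} 43 (1987), 14--24.

\bibitem{hiraki} A. Hiraki. Retracing argument for distance-regular graphs. \textit{J. Combin. Theory Ser. B} 79 (2000), 211--220.

\bibitem{koolen} J. H. Koolen. On subgraphs in distance-regular graphs. \textit{J. Algebraic Combin.} 1 (1992), 353--362.

\bibitem{lato} S. Lato. Polynomial characterizations of distance-biregular graphs. arXiv preprint, 2022.

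\bibitem{lv} C. Lv and J. H. Koolen. On the characterization of geometric distance-regular graphs. arXiv:2601.10330, 2026.

\bibitem{mohar} B. Mohar and J. Shawe-Taylor. Distance-biregular graphs with 2-valent vertices and distance-regular line graphs. \textit{J. Combin. Theory Ser. B} 38 (1985), 193--203.

\bibitem{sprague} D. K. Ray-Chaudhuri and A. P. Sprague. Characterization of projective incidence structures. \textit{Geom. Dedicata} 5 (1976), 361--376.

\bibitem{suzukiGirth} H. Suzuki. On distance-biregular graphs of girth divisible by four. \textit{Graphs Combin.} 10 (1994), 61--65.

\bibitem{suzukiClosed} H. Suzuki. On strongly closed subgraphs of highly regular graphs. \textit{European J. Combin.} 16 (1995), 197--220.

\bibitem{terwilliger} P. Terwilliger. The diameter of bipartite distance-regular graphs. \textit{J. Combin. Theory Ser. B} 32 (1982), 182--188.

\end{thebibliography}

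\end{document}
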